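\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\B}{\mathcal{B}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Cov}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lip}{\operatorname{Lip}}

\title{Conditionally Invariant Measures for Logistic Maps and Young Towers with Holes of Optimal Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f(x)=1-ax^2$ be a topologically exact Collet--Eckmann map with SRB measure $\mu$. We prove that every hole $H$ made of $N$ intervals with $0<\mu(H)\le c/\log(N+1)$ has an absolutely continuous conditionally invariant measure which attracts Lebesgue measure exponentially fast. The constant $c$ depends only on $f$, and the measure is within $O(\mu(H)\log(N/\mu(H)))$ of $\mu$ in total variation. The threshold is optimal: some holes of measure $O(1/\log N)$ capture every orbit in bounded time. The proof uses only a Markov extension of the closed system. It therefore applies to every mixing system with an exponential Young tower, including H\'enon attractors, and to holes with infinitely many components. We also characterize the Collet--Eckmann condition in terms of escape through holes.
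\end{abstract}

\section{Introduction}

Suppose that the orbits of a chaotic map are removed when they first land in a set $H$, the hole. Pianigiani and Yorke \cite{PY} asked whether the surviving mass decays at a definite exponential rate and whether its normalized distribution has a limit. One also wants to know whether this limit is close to the invariant measure of the closed system when $H$ is small. Two further questions lie behind these. How small must the hole be? And what must be known about the map, beyond the structure which already explains its behavior without a hole?

For the logistic family, Demers \cite{D} treated maps of Misiurewicz type with a hole which avoids the critical orbit and has its components in generic position. He constructed an absolutely continuous conditionally invariant measure and proved weak convergence to the SRB measure along certain shrinking families of holes. Bruin, Demers and Melbourne \cite{BDM} proved convergence of the conditioned distributions for slowly recurrent Collet--Eckmann maps, again with restrictions on the placement of the hole; see also \cite{DT1,PU}. The strongest result known to us is due to Demers and Todd \cite[Theorem 3.1]{DT2}. For a Collet--Eckmann map and any point $z$, they obtain a limiting conditionally invariant measure for all sufficiently small intervals centered at $z$. They note that their method extends to finitely many intervals and gives convergence to the SRB measure. Their theorem does not quantify how the admissible size depends on the position or the number of the intervals.

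In \cite{D,BDM,DT1,DT2}, and in \cite{DWY} for billiards, the Markov extension is built with the hole in place, so that the hole lifts to a union of partition elements. The need for a new construction is stressed in \cite[Remark 1.1]{BDM} and \cite{DW}. As far as we know, none has been carried out for H\'enon maps.

In this paper we show that the extension of the closed system is enough, and we find the admissible size of the hole up to a constant factor. For $N$ intervals in arbitrary position the condition is that $\mu(H)\log(N+1)$ be small. We obtain a rate of convergence to the SRB measure, and we allow holes which are dense or nowhere dense. The same theorem covers H\'enon attractors. We do not treat the other potentials and the variational principle of \cite{DT2}, and in place of the pointwise description of the density in \cite{D} we prove $L^q$ bounds for $q<2$.

The method is to approximate the hole by cylinders of every length and to organize the corrections by inclusion--exclusion. This is a cluster expansion, related to those of Goulden and Jackson \cite{GJ} and of Brydges and Spencer \cite{BS}. It leads to an operator renewal equation in the sense of Sarig \cite{Sa}. For full shifts, size conditions of a similar kind are known to guarantee that a list of forbidden words leaves a nonempty subshift, a subshift of large entropy, or a unique measure of maximal entropy \cite{Mi,Be,Pa}.

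Section~\ref{setting} contains the statements. Section~\ref{towers} collects what we need about closed towers, and Section~\ref{expansion} carries out the expansion. In Section~\ref{existence} we construct the conditionally invariant measure, and in Section~\ref{sharp} we prove the two converse results.

\subsection{Conditionally Invariant Measures}

Let $f:M\to M$ be a Borel map and $H\subset M$ a Borel set. The points which survive $n$ steps form the set
\[
X^n=\{x: f^ix\notin H \text{ for } 0\le i<n\}.
\]
A probability measure $\mu_H$ on $M$ is \emph{conditionally invariant} with eigenvalue $\lambda>0$ if
\[
\mu_H(f^{-1}A\setminus H)=\lambda\,\mu_H(A)\qquad\text{for all Borel } A\subset M.
\]
Then $\mu_H(X^n)=\lambda^n$. The normalized restriction of $\mu_H$ to $M\setminus H$ is conditionally invariant in the convention of \cite{D}, with the same eigenvalue. On an interval, we call $\mu_H$ an a.c.c.i.m.\ if it is absolutely continuous with respect to Lebesgue measure $m$. Such measures are usually far from unique \cite{DY}. The one of interest is the limit of the normalized measures $f^n_*(m|_{X^n})$.

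\section{Setting and Statement of Results}\label{setting}

\subsection{A Class of Logistic Maps}

Let $f(x)=1-ax^2$, $1<a\le2$, act on $I=[1-a,1]$. We assume that $f$ is \emph{exact}: every nondegenerate subinterval is mapped onto $I$ by some iterate. The map is \emph{Collet--Eckmann} if $|(f^n)'(1)|$ grows exponentially. We use three known facts.

\begin{enumerate}
\item[(F1)] $f$ is Collet--Eckmann if and only if the Lyapunov exponents of its periodic orbits have a positive infimum \cite{NS}.
\item[(F2)] A Collet--Eckmann map has a unique absolutely continuous invariant probability $\mu=h\,m$, and $\mu(A)\le C\,m(A)^{1/2}$ for all Borel $A$ \cite{NvS}. In particular $h\in L^q(m)$ for $q<2$. The measure is mixing, and correlations of Lipschitz functions decay exponentially, with constant proportional to the product of their Lipschitz norms \cite{KN,BLS}.
\item[(F3)] A Collet--Eckmann map has an induced map $G=f^R$ on an interval $Y$ whose branches are diffeomorphisms onto $Y$, and which satisfies \eqref{distortion} and (H1) below with respect to $m$ \cite[Section 4]{BLS}.
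\end{enumerate}
By (F3), $h$ is bounded below on $Y$. Exactness and $|f'|\le4$ then give $h\ge h_0>0$ on $I$.

\subsection{Markov Extensions}

We recall the towers of Young \cite{Y1,Y2}. Let $Y$ be a finite measure space with a map $G$ and a countable generating partition $\{Y_j\}$, such that each $G:Y_j\to Y$ is a nonsingular isomorphism. Let $s(y,y')$ be the least $k\ge0$ for which $G^ky$ and $G^ky'$ lie in different elements. We require, for some $\beta<1$, that
\begin{equation}\label{distortion}
\Big|\frac{\operatorname{Jac}G(y)}{\operatorname{Jac}G(y')}-1\Big|\le C\beta^{s(Gy,Gy')}\qquad(y,y'\in Y_j).
\end{equation}
Given $R:Y\to\mathbb Z^+$ constant on each $Y_j$, put $\Delta=\{(y,l):0\le l<R(y)\}$. The tower map $F$ sends $(y,l)$ to $(y,l+1)$ if $l+1<R(y)$, and to $(Gy,0)$ otherwise. We assume
\begin{enumerate}
\item[(H1)] The measure of $\{R>n\}$ decays exponentially.
\end{enumerate}
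Then $F$ has an invariant probability $\bar\nu$ whose density is bounded above and below and is Lipschitz for $\beta^s$. The \emph{symbol} of a point is the set $Y_j\times\{l\}$ containing it.

\begin{definition}
Let $M$ be a compact metric space and let $\mu$ be a mixing invariant probability for a Borel map $f:M\to M$. We say that $(f,\mu)$ has an \emph{exponential Markov extension} if there are a tower satisfying {\rm(H1)} and an invertible probability preserving system $(\Omega,\sigma,\bar\nu)$ with factors $(\Delta,F,\bar\nu)$ and $(M,f,\mu)$, such that the factor map $\pi:\Omega\to M$ has the following property for some $\chi\in(0,1]$.
\begin{enumerate}
\item[\rm(H2)] For each $n\ge0$ there is $\pi_n:\Omega\to M$, depending only on the symbols at times $-n,\dots,n$, with $\int\dist(\pi,\pi_n)\,d\bar\nu\le Ce^{-\chi n}$.
\end{enumerate}
The extension is \emph{expanding} if $\pi$ factors through $\Delta$.
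\end{definition}

Exact Collet--Eckmann maps have expanding extensions (Lemma~\ref{logistic tower}). The hyperbolic systems of \cite{Y1} with exponential return times and a mixing SRB measure also satisfy the definition. For these, $\Delta$ is the quotient by stable manifolds, $\Omega$ is the natural extension of the tower before taking the quotient, and (H2) follows from the exponential bound on the diameters of projected cylinders in \cite[Section 4.1]{Y1}. Examples are finite horizon dispersing billiards \cite{Y1} and the H\'enon maps of Benedicks and Carleson \cite{BY}.

\subsection{Introduction of the Hole}

We measure the regularity of a bounded Borel function $g$ by interpolating between $L^1(\mu)$ and the Lipschitz functions. Set
\[
K(g,\delta)=\inf_v\Big(\int|g-v|\,d\mu+\delta\Lip(v)\Big),\qquad
[g]_\ve=\sup_{0<\delta\le1}\delta^{-\ve}K(g,\delta),
\]
and $|g|_\ve=\sup|g|+[g]_\ve$. These quantities increase with $\ve$. Our only assumption on the hole involves a constant $s_0>0$ which depends on the extension alone.
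\begin{enumerate}
\item[(A1)] $\mu(H)>0$, and $\mu(H)+[1_H]_\ve\le s_0\,\ve$ for some $\ve\in(0,\frac12]$.
\end{enumerate}
It is essential that $\ve$ may be chosen to suit $H$. In practice we check (A1) through the following condition, in which $D\ge3$ and $\gamma\in(0,1]$.
\begin{enumerate}
\item[(A2)] For $U=H$ or for $U=M\setminus H$, we have
$\mu\{x\in U:\dist(x,M\setminus U)<t\}\le Dt^\gamma$ for all $t>0$.
\end{enumerate}
Lemma~\ref{regular holes} shows that (A2) implies (A1) when $\mu(H)\log(D/\mu(H))$ is positive and smaller than a constant depending on $\gamma$ and $s_0$.

For a Collet--Eckmann map, (F2) shows that a union of $N$ intervals satisfies (A2) with $\gamma=\frac12$ and $D=CN$. Suppose instead that $H$ or its complement is open, with components $U_j$. Since $\sum_j\min(|U_j|,2t)\le(2t)^{1/2}\sum_j|U_j|^{1/2}$,
\begin{equation}\label{countable}
\text{(A2) holds with } \gamma=\tfrac14 \text{ and } D=C\Big(1+\sum_j|U_j|^{1/2}\Big).
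\end{equation}

\subsection{Statement of Results}

For a density $g_0$ on $I$, let $\mathcal L_H^ng_0$ denote the density of $f^n_*(g_0\,m|_{X^n})$.

\begin{theorem}\label{main}
Let $f$ be an exact Collet--Eckmann logistic map. There are $c_0,\kappa,C>0$, depending only on $f$, with the following property. Let $H$ be any union of $N$ intervals such that
\[
0<\mu(H)\le\frac{c_0}{\log(N+1)},
\]
and put $L=\log(N/\mu(H))$ and $\omega=\mu(H)L$. Then $\omega<1$, and there is an a.c.c.i.m.\ with density $\psi$ and eigenvalue $\lambda\in[1-C\mu(H),1)$ such that:
\begin{enumerate}
\item[(a)] For each probability density $g_0$ of bounded variation there is a number $c$ with $|c-1|\le C\omega\|g_0\|_{BV}$ and
\[
\|\lambda^{-n}\mathcal L_H^ng_0-c\,\psi\|_{L^1(m)}\le C\,\omega^{\kappa n/L}\,\|g_0\|_{BV}\qquad(n\ge0).
\]
If $\inf g_0>0$, then $c>0$, so the normalized densities $\mathcal L_H^ng_0$ converge exponentially fast to $\psi$.
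\item[(b)] $\|\psi-h\|_{L^1(m)}\le C\omega$. For each $q<2$, $\|\psi-h\|_{L^q(m)}\to0$ uniformly as $\omega\to0$.
\end{enumerate}
The same holds for Borel holes satisfying {\rm(A2)} and $0<\omega\le c_0$, where now $L=\log(D/\mu(H))$ and the constants also depend on $\gamma$.
\end{theorem}

For fixed $N$, the rate $\omega^{\kappa/L}$ stays away from $1$ as the hole shrinks. No positive lower bound for $\psi$ is possible in this generality, since $\psi$ vanishes on $f(H)$ when $H$ is symmetric about $0$.

The condition on the size of the hole is optimal up to the value of $c_0$.

\begin{theorem}\label{optimal}
Let $f$ be as in Theorem~\ref{main}. There is $C$ such that for every large $N$ some union $H$ of at most $N$ open intervals has $\mu(H)\le C/\log N$ and $X^n=\emptyset$ for $n\ge C\log N$. This hole has no conditionally invariant measure.
\end{theorem}

The condition on the map is also necessary. Say that \emph{escape through $H$ is exponential} if $\limsup\frac1n\log m(X^n)<0$.

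\begin{theorem}\label{converse}
For an exact logistic map, the following are equivalent.
\begin{enumerate}
\item[(i)] $f$ is Collet--Eckmann.
\item[(ii)] Escape is exponential through every compact set of positive Lebesgue measure whose complementary intervals satisfy $\sum|U_j|^{1/2}<\infty$.
\end{enumerate}
If the critical orbit is not dense in $I$, as is the case in \cite{D}, they are also equivalent to:
\begin{enumerate}
\item[(iii)] Escape is exponential through every nondegenerate interval.
\end{enumerate}
\end{theorem}

Theorem~\ref{main} is deduced from a result about general Markov extensions.

\begin{theorem}\label{general}
Let $(f,\mu)$ have an exponential Markov extension. There are $s_0,\kappa,C>0$, independent of $H$ and $\ve$, with the following property. Let $H$ satisfy {\rm(A1)} and put $\tau=\mu(H)/\ve$. Then there are $\lambda\in[1-C\mu(H),1)$, a probability measure $\mu_H$ and a linear functional $c$ such that the following hold whenever $|g|_\ve<\infty$ and $\vf$ is Lipschitz.
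\begin{enumerate}
\item[(a)] For all $n\ge0$,
\[
\Big|\lambda^{-n}\int_{X^n}g\cdot\vf\circ f^n\,d\mu-c(g)\mu_H(\vf)\Big|\le Ce^{-\kappa\ve n}|g|_\ve|\vf|_\ve .
\]
\item[(b)] $|c(g)-\mu(g)|\le C\tau\log(1/\tau)\,|g|_\ve$ and $|\mu_H(\vf)-\mu(\vf)|\le C\tau\log(1/\tau)\,|\vf|_\ve$.
\item[(c)] If the extension is expanding, then {\rm(a)} and {\rm(b)} hold for all bounded Borel $\vf$, with $\sup|\vf|$ in place of $|\vf|_\ve$. The measure $\mu_H$ is conditionally invariant with eigenvalue $\lambda$. It is absolutely continuous with respect to $\mu$, and $\|d\mu_H/d\mu\|_{L^p(\mu)}\le Cp$ for $1\le p\le1/(C\tau)$.
\item[(d)] For any extension, $\mu_H$ is conditionally invariant with eigenvalue $\lambda$ provided that $\partial H$ and the discontinuities of $f$ lie in a closed set whose $t$-neighborhood has $\mu$-measure $O(t^{2\ve})$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{henon}
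Let $f$ be a H\'enon map as in \cite{BY}, with SRB measure $\mu$, and let $\gamma\in(0,1]$. There is $c_0>0$ with the following property. Let $H\subset\mathbb R^2$ be a Borel set and $D\ge3$. Suppose that the $t$-neighborhood of $\partial H$ has $\mu$-measure at most $Dt^\gamma$ for all $t>0$, and that $0<\omega:=\mu(H)\log(D/\mu(H))\le c_0$. Then the normalized measures $f^n_*(\mu|_{X^n})$ converge exponentially fast on Lipschitz functions to a conditionally invariant measure $\mu_H$. Its eigenvalue gives the escape rate of $\mu$, and its Wasserstein distance from $\mu$ is $O(\omega)$.
\end{corollary}

For example, let $z$ be a point of the support at which $\mu$ has positive lower pointwise dimension; $\mu$-almost every point has this property. For small $r_0$, the corollary applies to the disc $B(z,r)$ for all $r\in(0,r_0)$ outside a set of length $O(r_0^2)$. This follows from the Hardy--Littlewood maximal inequality for the distribution of $\dist(\cdot,z)$, with $\gamma=1$ and $D=r_0^{-2}$.

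\section{Tower Maps without Holes}\label{towers}

\subsection{The Transfer Operator}

Let $d=\gcd R$, and let $\Delta^0$ be the union of the levels $l\equiv0\pmod d$. We write $\nu$ for the normalized restriction of $\bar\nu$ to $\Delta^0$, and also to the part of $\Omega$ above it. This measure is $\sigma^d$-invariant. For each $i\in\mathbb Z$, the measure $(\pi\circ\sigma^i)_*\nu$ is $f^d$-invariant and at most $d$ times $\mu$. Since $\mu$ is mixing,
\begin{equation}\label{projection}
(\pi\circ\sigma^i)_*\nu=\mu\qquad(i\in\mathbb Z).
\end{equation}

Put $V(y,l)=e^{\xi l}$, with $\xi>0$ so small that $V\in L^2(\nu)$. Let $\B$ be the space of complex functions on $\Delta^0$ with finite norm
\[
\|\phi\|=\sup_x\frac{|\phi(x)|}{V(x)}+\sup_{x,x'}\frac{|\phi(x)-\phi(x')|}{V(x)\beta^{s(x,x')}}.
\]
Here $x$ and $x'$ have the same symbol, and $s(x,x')$ is the separation time of their base points. Let $P$ be the transfer operator of $F$ with respect to $\bar\nu$, and let $\Pi\phi$ be the constant function $\int\phi\,d\nu$. The closed tower has a spectral gap (\cite[Section 3]{Y1}; see also \cite{MD,Sa}): after decreasing $\chi$,
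\begin{equation}\label{gap}
\|P^n-\Pi\|\le Ce^{-\chi n}\quad\text{on }\B,\qquad n=0,d,2d,\dots
\end{equation}
In particular $P^nV\le CV$ for these $n$.

The next lemma says that multiplication by any function of $n$ symbols is harmless after $n$ iterates.

\begin{lemma}\label{domination}
Let $d$ divide $n$, and let $w$ be a bounded function of the symbols at times $0,\dots,n-1$. If $P^n(|w|V)\le\theta V$ on $\Delta^0$, then $\|P^n(w\phi)\|\le C\theta\|\phi\|$ for all $\phi\in\B$.
\end{lemma}

\begin{proof}
The bound on the first term of the norm is immediate. Let $x,x'$ have the same symbol. Their preimages under $F^n$ form pairs $z,z'$ with the same symbols at times $0,\dots,n$. For such a pair, $w(z)=w(z')$ and $|\phi(z)-\phi(z')|\le\|\phi\|V(z)\beta^{s(x,x')}$. By \eqref{distortion} and the regularity of the invariant density, the Jacobians of $F^n$ at $z$ and $z'$ have ratio $1+O(\beta^{s(x,x')})$. Summing over the pairs gives
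\[
|P^n(w\phi)(x)-P^n(w\phi)(x')|\le C\beta^{s(x,x')}\|\phi\|\,P^n(|w|V)(x).\qedhere
\]
\end{proof}

\subsection{Approximation by Cylinders}

\begin{lemma}\label{approximation}
Let $g$ take values in $\Sigma=[-1,1]$ or in $\Sigma=\{0,1\}$. For $i\in\mathbb Z$ and $n\ge0$, the function $g\circ\pi\circ\sigma^i$ is within $C[g]_\ve e^{-\chi\ve n}$ in $L^1(\nu)$ of a $\Sigma$-valued function of the symbols at times $i-n,\dots,i+n$.
\end{lemma}

\begin{proof}
By (H2), for Lipschitz $v$ the $L^1(\nu)$ distance from $g\circ\pi\circ\sigma^i$ to $v\circ\pi_n\circ\sigma^i$ is at most $C(\int|g-v|\,d\mu+e^{-\chi n}\Lip(v))$. Choose $v$ nearly optimal for $K(g,e^{-\chi n})$. Moving each value to a nearest point of $\Sigma$ at most doubles the error.
\end{proof}

\section{Expansion of the Survival Probability}\label{expansion}

Let $H$ satisfy (A1). In this section $C$ denotes constants which depend only on the extension. The other constants are chosen in the following order.
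\begin{itemize}
\item \emph{A large number $A\ge1$}, depending only on the extension. We put $\eta=e^{-\chi A}$ and $\rho=\eta^{1/40}$.
\item \emph{The constant $s_0$ of {\rm(A1)}}, subject to $s_0\le\eta/(A+d)$.
\item \emph{The block length $T$}, which is the least multiple of $d$ with $T\ge A/\ve$.
\end{itemize}
Then $A\le\ve T\le A+d$, and hence
\begin{equation}\label{scales}
T\mu(H)+T[1_H]_\ve\le\eta,\qquad e^{-\chi\ve T}\le\eta.
\end{equation}

Put $S=\sigma^T$ and $Q=P^T$. By \eqref{gap}, $\|Q^k-\Pi\|\le C\eta^k$. \emph{Block $i$} consists of the symbols at times $iT,\dots,(i+1)T-1$. A function of the blocks $i\ge0$ is regarded as a function on $\Delta^0$, and we often use the identity $Q^k(\phi\cdot w\circ S^k)=w\,Q^k\phi$. All intervals in this section are intervals of integers.

Let $u=1_{X^T}\circ\pi$, and for bounded functions $g_-,g_+$ on $\Omega$ define
\[
\J_n(g_-,g_+)=\int g_-\cdot\prod_{i=0}^{n-1}u\circ S^i\cdot g_+\circ S^n\,d\nu .
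\]
Our goal is to show that this form has rank one up to an exponentially small error.

\begin{proposition}\label{rank one}
There is a real number $\Lambda$ with $|\Lambda-1|\le C\rho$ such that the following holds for each $p\ge1$. Suppose that $|g_\pm|\le1$, that $g_-$ depends on finitely many blocks $i<p$, and that $g_+$ depends on the blocks $i\ge-p$. Then
\[
\big|\J_n(g_-,g_+)-\Lambda^{n-2p}\alpha_p^-(g_-)\,\alpha_p^+(g_+)\big|\le C\rho^{n-2p}\qquad(n\ge2p),
\]
where $\alpha_p^\pm$ are linear functionals independent of $n$, and $|\alpha_p^\pm(g_\pm)|\le C$.
\end{proposition}

\subsection{Active Windows}

Put $u_0=1$. For $k\ge1$, apply Lemma~\ref{approximation} with $n=kT$ to each of the $T$ factors of $u$. This gives a $\{0,1\}$-valued function $u_k$ of the blocks $-k,\dots,k$. By \eqref{scales},
\begin{equation}\label{uk}
\nu(u\ne u_k)\le C\eta^{k+1}\qquad(k\ge0).
\end{equation}
Thus at almost every point $u_k=u$ for all large $k$. We set $u_\infty=u$.

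The \emph{window} of order $k$ at the site $i$ is the interval of blocks $W(i,k)=[i-k,i+2k]$. The interval determines $i$ and $k$. For $k\ge1$, the window is \emph{active} at those points where $u_k\circ S^i\ne u_{k-1}\circ S^i$. This event does not depend on the last $k$ blocks of the window, which serve to decorrelate it from what follows.

For an interval $J$, let $\Cov_J$ be the event that $J$ is a union of active windows. It depends only on the blocks in $J$. We write $\Cov_n=\Cov_{[0,n)}$.

\begin{lemma}\label{covering}
If $A$ is large, then $2^nQ^n(1_{\Cov_n}V)\le\rho^{2n}V$ for all $n\ge1$.
\end{lemma}

\begin{proof}
Let $\mathcal A_k$ be the event that the window $[0,3k]$ is active. It depends on the blocks $0,\dots,2k$ and has measure at most $C\eta^k$ by \eqref{uk}. The function $Q^{2k+1}(1_{\mathcal A_k}V)$ has norm at most $C$ by Lemma~\ref{domination}, and integral at most $C\eta^{k/2}$ because $V\in L^2(\nu)$. Applying $Q^k=\Pi+O(\eta^k)$ gives
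\begin{equation}\label{one window}
Q^{3k+1}(1_{\mathcal A_k}V)\le C\eta^{k/2}V\le C\eta^{(3k+1)/8}V.
\end{equation}

On $\Cov_n$, choose a minimal family of active windows with union $[0,n)$ and list it from left to right. The windows in odd positions are pairwise disjoint, and so are those in even positions. One of these two families has total length at least $n/2$.

There are at most $3^n$ families of disjoint subintervals of $[0,n)$. Fix a family of disjoint windows of total length at least $n/2$, and let $\mathcal A$ be the event that all its members are active. Work from left to right, using \eqref{one window} on each window and $QV\le CV$ on each remaining block. Since $Q$ is positive, we get $Q^n(1_{\mathcal A}V)\le C^n\eta^{n/16}V$. It remains to choose $A$ so large that $6C\eta^{1/16}\le\eta^{1/20}=\rho^2$.
\end{proof}

\subsection{Cuts and Cancellation}

A \emph{cut} at $j\in\mathbb Z$ separates block $j-1$ from block $j$. An interval \emph{straddles} the cut if it contains both blocks. For a finite set $\Gamma$ of cuts, let $r_i(\Gamma)$ be the largest $k\ge0$ such that $W(i,k)$ straddles no cut in $\Gamma$, with $r_i(\emptyset)=\infty$. Put
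\[
u_i^\Gamma=u_{r_i(\Gamma)}\circ S^i .
\]
Thus $u_i^\emptyset=u\circ S^i$. The function $u_i^\Gamma$ is determined by the nearest cut on each side of block $i$, and it depends only on blocks lying between these cuts.

Given a finite set $E$ of sites, a finite set $\Gamma_0$ of cuts, and a finite interval $\Theta$ of cuts disjoint from $\Gamma_0$, define
\[
\Phi(E,\Gamma_0,\Theta)=\sum_{\Gamma\subset\Theta}(-1)^{|\Gamma|}\prod_{i\in E}u_i^{\Gamma\cup\Gamma_0}.
\]
If $\Theta$ is empty, then $|\Phi|\le1$. Otherwise there is cancellation.

\begin{lemma}\label{cancellation}
If $\Theta\neq\emptyset$, then almost everywhere
\[
|\Phi(E,\Gamma_0,\Theta)|\le\sum_J2^{|J|}1_{\Cov_J},
\]
where $J$ ranges over the finite intervals which straddle every cut in $\Theta$ and no cut in $\Gamma_0$. If $\Gamma_0\ne\emptyset$, the bound holds everywhere and only finitely many $J$ are needed.
\end{lemma}

\begin{proof}
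Fix a point, and consider the windows which are active there, have their sites in $E$, and straddle no cut in $\Gamma_0$. Suppose that none of them straddles some $j\in\Theta$. Adding $j$ to $\Gamma$ lowers $r_i(\Gamma\cup\Gamma_0)$ only through orders $k$ for which $W(i,k)$ straddles $j$ and no cut in $\Gamma_0$. These windows are inactive, so no factor $u_i^{\Gamma\cup\Gamma_0}$ changes. The terms of $\Phi$ then cancel in pairs.

Hence, where $\Phi\ne0$, we can choose such a window for each $j\in\Theta$. The windows chosen for $j$ and $j+1$ share block $j$. Their union is therefore an interval $J$ of the kind described, and $\Cov_J$ occurs. Also $|\Phi|\le2^{|\Theta|}\le2^{|J|}$. If $\Gamma_0\ne\emptyset$, each site has only finitely many windows which straddle no cut in $\Gamma_0$, and this gives the last assertion.
\end{proof}

It is convenient to write $\partial_j$ for the formal operation of adding the cut $j$ to $\Gamma$ in a product $\prod_iu_i^\Gamma$. These operations are commuting idempotents, and $\Phi(E,\Gamma_0,\Theta)$ is the result of applying $\prod_{j\in\Theta}(1-\partial_j)$ to $\prod_{i\in E}u_i^{\Gamma_0}$.

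\subsection{A Renewal Equation}

Put $v_0=1$, and for $n\ge1$ let
\[
v_n=\prod_{i=0}^{n-1}u_i^{\{0,n\}},\qquad w_n=\Phi\big([0,n),\{0,n\},[1,n-1]\big).
\]
Both are functions of the blocks in $[0,n)$. Define operators on $\B$ by $\M_n\phi=Q^n(v_n\phi)$ and $\W_n\phi=Q^n(w_n\phi)$. Since $w_1=u_0=1$, Lemmas~\ref{domination}, \ref{covering} and \ref{cancellation} give
\begin{equation}\label{weights}
\W_1=Q,\qquad\|\W_n\|\le C\rho^{2n}\quad(n\ge2).
\end{equation}
Apply the telescoping identity
\[
1=\sum_{k=1}^{n-1}\partial_k\prod_{0<j<k}(1-\partial_j)+\prod_{0<j<n}(1-\partial_j)
\]
to $v_n$. It gives $v_n=\sum_{k=1}^nw_k\cdot v_{n-k}\circ S^k$, and so $\M_n=\sum_{k=1}^n\M_{n-k}\W_k$. For small $z\in\mathbb C$ it follows that
\begin{equation}\label{renewal}
\sum_{n\ge0}z^n\M_n=\Big(\mathrm{Id}-\sum_{n\ge1}z^n\W_n\Big)^{-1}.
\end{equation}

\begin{lemma}\label{pole}
If $A$ is large, there are a real number $\Lambda=1+O(\rho)$, and $e\in\B$ and $e^*\in\B^*$ of norm at most $C$, such that
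\[
\|\M_n\phi-\Lambda^ne^*(\phi)\,e\|\le C\rho^n\|\phi\|\qquad(n\ge0).
\]
\end{lemma}

\begin{proof}
Write $\sum z^n\W_n=z\Pi+\mathcal E(z)$. By \eqref{weights} and $\|Q-\Pi\|\le C\eta$, the function $\mathcal E$ is holomorphic near the disc $|z|\le1/\rho$, and $\|\mathcal E(z)\|\le C\rho$ there. Put $\mathcal G(z)=(\mathrm{Id}-\mathcal E(z))^{-1}$ and $b(z)=\int\mathcal G(z)1\,d\nu=1+O(\rho)$. Since $\Pi$ has rank one, the right side of \eqref{renewal} equals
\[
\mathcal G(z)+\frac{z}{1-zb(z)}\,\mathcal G(z)\Pi\mathcal G(z).
\]
On the circle $|z|=1/\rho$ this has norm at most $C$, and $|zb(z)-z|<|1-z|$. By Rouch\'e's theorem, $1-zb(z)$ has exactly one zero $z_0$ in the disc. It is real because $b(\bar z)=\overline{b(z)}$, and $z_0=1/b(z_0)=1+O(\rho)$. Cauchy's estimate gives $b'(z_0)=O(\rho)$. By the residue theorem,
\[
\M_n=z_0^{-n}\,\frac{\mathcal G(z_0)\Pi\mathcal G(z_0)}{b(z_0)+z_0b'(z_0)}+O(\rho^n).
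\]
Take $\Lambda=1/z_0$.
\end{proof}

\subsection{Proof of Proposition~\ref{rank one}}

Put $n'=n-2p$ and $\Theta=[p,n-p]$. Expand $1=\prod_{j\in\Theta}(\partial_j+(1-\partial_j))$ and group the terms by the first and last $j$ at which $\partial_j$ is chosen. With all indices in $\Theta$, we obtain
\[
1=\prod_{i}(1-\partial_i)+\sum_{j\le j'}\partial_j\partial_{j'}\prod_{i<j}(1-\partial_i)\prod_{i>j'}(1-\partial_i).
\]
Apply this to $\prod_{i=0}^{n-1}u_i^\emptyset$, and write $j=p+t$ and $j'=n-p-t'$. Each term of the sum factors at the cuts $j$ and $j'$, so
\begin{equation}\label{decomposition}
\prod_{i=0}^{n-1}u\circ S^i=\Phi^0+\sum_{t+t'\le n'}\Phi_t^-\cdot v_{n'-t-t'}\circ S^{p+t}\cdot\Phi_{t'}^+\circ S^{n-p-t'},
\end{equation}
where $t,t'\ge0$, $\Phi^0=\Phi([0,n),\emptyset,\Theta)$, and
\[
\Phi_t^-=\Phi\big([0,p+t),\{p+t\},[p,p+t)\big),\qquad
\Phi_t^+=\Phi\big([0,p+t),\{0\},[1,t]\big).
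\]
The functions $\Phi_t^\pm$ do not depend on $n$. We estimate the three kinds of terms separately.

\medskip\noindent\emph{The term without cuts.} An interval which straddles all of $\Theta$ has length $k\ge n'+2$, and there are $k-n'-1$ such intervals of length $k$. By Lemmas~\ref{covering} and \ref{cancellation},
\[
\int|\Phi^0|\,d\nu\le C\sum_{k\ge n'+2}(k-n'-1)\rho^{2k}\le C\rho^{2n'}.
\]

\noindent\emph{The left end.} For $t\ge1$, Lemma~\ref{cancellation} bounds $|\Phi_t^-|$ by a finite sum of terms $2^k1_{\Cov_J}$ with $J=[p+t-k,p+t)$ and $k>t$. Choose $r\ge0$ so large that these intervals, and all blocks on which $g_-\Phi_t^-$ depends, lie in $[-r,p+t)$. Put
\[
\phi_t=Q^{r+p+t}\big((g_-\Phi_t^-)\circ S^r\big).
\]
This is independent of $r$ because $Q1=1$. Lemma~\ref{covering} and the bound $Q^iV\le CV$ give
\[
Q^{r+p+t}\big(|g_-\Phi_t^-|\circ S^r\cdot V\big)\le C\rho^{2t}V,
\]
which also holds for $t=0$. Thus $\|\phi_t\|\le C\rho^{2t}$ by Lemma~\ref{domination}.

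\medskip\noindent\emph{The right end.} The function $\Phi_t^+\cdot g_+\circ S^{p+t}$ depends on the blocks $i\ge0$, so we may define
\[
\ell_t(\phi)=\int\phi\cdot\Phi_t^+\cdot g_+\circ S^{p+t}\,d\nu\qquad(\phi\in\B).
\]
For $t\ge1$ we have $|\Phi_t^+|\le\sum_{k>t}2^k1_{\Cov_k}$. Integrating the inequality of Lemma~\ref{covering} gives $|\ell_t(\phi)|\le C\rho^{2t}\|\phi\|$, which again holds for $t=0$ as well.

\medskip
Multiply \eqref{decomposition} by $g_-\cdot g_+\circ S^n$ and integrate. The result is
\[
\J_n(g_-,g_+)=\sum_{t+t'\le n'}\ell_{t'}(\M_{n'-t-t'}\phi_t)+O(\rho^{2n'}).
\]
Replace each $\M_k$ by its main term from Lemma~\ref{pole}. The total error is at most $C\sum\rho^{2t+2t'}\rho^{n'-t-t'}\le C\rho^{n'}$. Extending the remaining sum to all $t,t'\ge0$ costs at most $C(n'+1)\rho^{2n'}\le C\rho^{n'}$. The proposition follows with
\[
\alpha_p^-(g_-)=\sum_{t\ge0}\Lambda^{-t}e^*(\phi_t),\qquad
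\alpha_p^+(g_+)=\sum_{t\ge0}\Lambda^{-t}\ell_t(e).
\]
\hfill$\Box$

\section{Existence and Properties of the Conditionally Invariant Measure}\label{existence}

\subsection{Proof of Theorem~\ref{general}}

Write $Z_n(g,\vf)=\int_{X^n}g\cdot\vf\circ f^n\,d\mu$ and $Z_n=\mu(X^n)$. Normalize so that $|g|_\ve\le1$. For now, let $\vf$ be any Borel function with $|\vf|_\ve\le1$; in the expanding case we require only $\sup|\vf|\le1$.

\medskip\noindent{\bf Convergence.}
For $0\le r\le T$ put $g_-=(g1_{X^r})\circ\pi\circ\sigma^{-r}$ and $g_+=\vf\circ\pi$. By \eqref{projection},
\[
Z_{kT+r}(g,\vf)=\J_k(g_-,g_+).
\]
Given $p\ge1$, apply Lemma~\ref{approximation} with $n=pT-1$ to each factor of $g_-$ and to $g_+$. By \eqref{scales}, the functions $g_\pm$ are within $C\eta^p$ in $L^1(\nu)$ of functions allowed in Proposition~\ref{rank one}. In the expanding case $g_+$ is itself allowed. Take $k\ge4$ and $p=\lfloor k/4\rfloor\ge k/8$. Using the proposition with this same $p$ for every term, we find
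\begin{align}
|\J_{k+1}(g_-,g_+)-\Lambda\J_k(g_-,g_+)|&\le C\rho^{k/8},\label{ratio}\\
|\J_k(g_-,g_+)\J_k(1,1)-\J_k(g_-,1)\J_k(1,g_+)|&\le C\rho^{k/8}.\label{product}
\end{align}
We may assume that $\Lambda\ge\frac12$ and $\rho^{1/8}\le\frac18$. By \eqref{ratio}, $\Lambda^{-k}\J_k$ converges to a limit $\J_\infty$, with error at most $C(2\rho^{1/8})^k$ for $k\geq4$. Since $\J_4(1,1)\ge1-4\eta$, we have $\J_\infty(1,1)\ge\frac12$ when $A$ is large. This is our last requirement on $A$, and constants may depend on $A$ from now on.

Dividing \eqref{product} by $\Lambda^{2k}$ shows that $\J_\infty(g_-,g_+)=c_r(g)\ell(\vf)$, where $c_r(g)=\J_\infty(g_-,1)$ and $\ell(\vf)=\J_\infty(1,g_+)/\J_\infty(1,1)$. Hence
\begin{equation}\label{blocks}
|\Lambda^{-k}Z_{kT+r}(g,\vf)-c_r(g)\ell(\vf)|\le C4^{-k}\qquad(k\ge0,\ 0\le r\le T).
\end{equation}
Define $\lambda=\ell(1_{M\setminus H})\in[0,1]$, which makes sense since $|1_{M\setminus H}|_\ve\le2$. The identity $Z_{n+1}(g,1)=Z_n(g,1_{M\setminus H})$ gives $c_{r+1}=\lambda c_r$. Thus $c_r=\lambda^rc$ for a single functional $c$, with $c(1)\geq\frac12$. By \eqref{blocks} we also have $c_T=\Lambda c$, so $\lambda^T=\Lambda$. Since $T\le(A+d)/\ve$, the estimate \eqref{blocks} is assertion (a) with $\kappa=1/(A+d)$ and with $\ell$ in place of $\mu_H$.

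In particular, the probability measures $\mu_n=Z_n^{-1}f^n_*(\mu|_{X^n})$ converge on Lipschitz functions to $\ell$. As $M$ is compact, they converge weakly to a probability $\mu_H$, and (a) follows. Ergodicity gives $Z_n\to0$, so $\lambda<1$.

\medskip\noindent{\bf Stability.}
We have $1-n\mu(H)\le Z_n\le C\lambda^n$. Taking $n=\lfloor1/(2\mu(H))\rfloor$ gives
\begin{equation}\label{eigenvalue}
1-\lambda\le-\log\lambda\le C\mu(H).
\end{equation}
Let $n_0=\lceil\log(1/\tau)/(\kappa\ve)\rceil$, so that $n_0\mu(H)\le C\tau\log(1/\tau)$. For $n\le n_0$, the bounds \eqref{eigenvalue} and $\mu(M\setminus X^n)\le n\mu(H)$ show that $\lambda^{-n}Z_n(g,1)$ and $\lambda^{-n}Z_n(1,\vf)$ are within $C\tau\log(1/\tau)$ of $\mu(g)$ and $\mu(\vf)$ respectively. For $n\ge n_0$, the error in (a) is at most $C\tau$. Comparing the two estimates at $n=n_0$ proves (b). Since $\tau\le s_0$, after decreasing $s_0$ they also give $Z_n\ge\lambda^n/2$ for all $n$. Consequently
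\begin{equation}\label{mun}
\mu_n\le2\lambda^{-n}\mu,\qquad|\mu_n(\vf)-\ell(\vf)|\le Ce^{-\kappa\ve n}.
\end{equation}

\medskip\noindent{\bf Conditional invariance and the density.}
By the definition of $\mu_n$,
\begin{equation}\label{step}
\mu_n(1_{M\setminus H}\cdot\vf\circ f)=\frac{Z_{n+1}}{Z_n}\,\mu_{n+1}(\vf),\qquad\text{and}\qquad\frac{Z_{n+1}}{Z_n}\to\lambda.
\end{equation}
In the expanding case, \eqref{mun} gives convergence in total variation. Hence $\ell=\mu_H$ on bounded functions, $\mu_H\ll\mu$, and we may pass to the limit in \eqref{step}. Let $\zeta_k=d\mu_{kT}/d\mu$. Interpolating between the two bounds in \eqref{mun} gives
\[
\|\zeta_{k+1}-\zeta_k\|_{L^p(\mu)}\le C\lambda^{-kT}e^{-\kappa\ve kT/p}.
\]
If $p\le1/(C\tau)$ with $C$ large, then \eqref{eigenvalue} and $\ve T\ge1$ bound this by $Ce^{-\kappa k/(2p)}$. Summing over $k$ completes the proof of (c).

For (d), let $\mathcal S$ be the closed set in the statement, and let $\vf_t=\max(0,1-\dist(\cdot,\mathcal S)/t)$ for $0<t\le1$. With constants which may depend on $\mathcal S$,
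\[
K(\vf_t,\delta)\le\min(Ct^{2\ve},\delta/t)\le Ct^{2\ve(1-\ve)-\ve}\delta^\ve\le C\delta^\ve.
\]
So $|\vf_t|_\ve$ is bounded, and \eqref{mun} gives $\mu_H(\mathcal S)\le2\lambda^{-n}\mu(\vf_t)+Ce^{-\kappa\ve n}$. Letting $t\to0$ and then $n\to\infty$, we get $\mu_H(\mathcal S)=0$. For continuous $\vf$, the function $1_{M\setminus H}\cdot\vf\circ f$ is therefore continuous $\mu_H$-almost everywhere. Weak convergence now allows us to pass to the limit in \eqref{step}. \hfill$\Box$

\subsection{Checking the Condition on the Hole}

\begin{lemma}\label{regular holes}
Let $H$ satisfy {\rm(A2)} and $\mu(H)>0$, and let $0<\alpha\le\gamma/4$. Put $L=\log(D/\mu(H))$ and $\omega=\mu(H)L$. If $\omega$ is small enough in terms of $\alpha$ and $s_0$, then {\rm(A1)} holds with
\[
\ve=\alpha\log(1/\omega)/L\le\alpha,\qquad\text{and}\qquad\tau\log(1/\tau)\le2\omega/\alpha.
\]
\end{lemma}

\begin{proof}
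Since $L\ge1$, we have $\omega\ge\mu(H)$ and so $\ve\le\alpha$. Approximate $1_U$ by $\min(1,\delta^{-1/2}\dist(\cdot,M\setminus U))$. This gives $K(1_H,\delta)=K(1_U,\delta)\le2D\delta^{\gamma/2}$. Also $K(1_H,\delta)\le\mu(H)$. Taking the geometric mean with weights $2\ve/\gamma$ and $1-2\ve/\gamma$, we obtain
\[
[1_H]_\ve\le\mu(H)\big(2D/\mu(H)\big)^{2\ve/\gamma}\le2\mu(H)\,\omega^{-1/2}.
\]
Now $\tau=\omega/(\alpha\log(1/\omega))$. Hence $(\mu(H)+[1_H]_\ve)/\ve\le3\tau\omega^{-1/2}$, which tends to $0$ with $\omega$. Finally, $\log(1/\tau)\le2\log(1/\omega)$.
\end{proof}

Corollary~\ref{henon} follows from this lemma with $\alpha=\gamma/4$ and from parts (a), (b) and (d) of Theorem~\ref{general}, applied on the attractor.

\subsection{An a.c.c.i.m.\ for the Logistic Map}

Let $f$ be an exact Collet--Eckmann logistic map.

\begin{lemma}\label{logistic tower}
$(f,\mu)$ has an expanding exponential Markov extension.
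\end{lemma}

\begin{proof}
Take the tower given by (F3), its natural extension $\Omega$, and $\pi(y,l)=f^l(y)$. Only (H2) needs proof. Let $R_k=\sum_{i<k}R\circ G^i$. By bounded distortion, the cylinders of $G$ of order $k$ are intervals of length at most $C\beta_1^k$ for some $\beta_1<1$, and $\int_Ye^{\xi R_k}dm\le C^k$ for small $\xi>0$. By the Cauchy--Schwarz inequality,
\[
\bar\nu\{(y,l):R_k(y)>n\}\le C\int_YR\,1_{\{R_k>n\}}\,dm\le C^{k+1}e^{-\xi n/2}.
\]
If $R_k(y)\le n$, the symbols at times $0,\dots,n$ determine $l$ and the cylinder of order $k$ containing $y$. They therefore determine $\pi(y,l)$ to within $C4^l\beta_1^k$. Let $\pi_n$ choose a point in the projection of each cylinder of these symbols. Take $k=\lfloor c_1n\rfloor$ with $c_1$ small, and then $c_2>0$ with $4^{c_2}\beta_1^{c_1}<1$. The set where $R_k>n$ or $l>c_2n$ has exponentially small measure, and $|\pi-\pi_n|$ is exponentially small outside it.
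\end{proof}

To use Lebesgue measure as an initial distribution, we need some regularity of $1/h$.

\begin{lemma}\label{lebesgue}
If $g_0$ has bounded variation, then $|g_0/h|_{\chi/8}\le C\|g_0\|_{BV}$.
\end{lemma}

\begin{proof}
Let $\|g_0\|_{BV}=1$, let $n$ be a positive multiple of $d$, and let $h_n$ be the density of $f^n_*(m|_Y)/|Y|$. Lebesgue measure on the base of the tower has a density in $\B$, so \eqref{gap} gives $\|h_n-h\|_{L^1(m)}\le Ce^{-\chi n}$.

The function $h_n$ is a sum of at most $2^n$ terms, one for each interval of monotonicity of $f^n|_Y$. Since $f$ has negative Schwarzian derivative, $|(f^n)'|$ has no positive local minimum \cite[Section II.6]{MS}. Each term therefore has at most two monotone pieces on the interval supporting it, and its truncation at height $e^{\chi n}$ has variation at most $4e^{\chi n}$. Truncating the terms does not change $\min(h_n,e^{\chi n})$, so this function has variation at most $4\cdot6^n$. It follows that
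\[
g_n=\frac{g_0}{\max\big(h_0,\min(h_n,e^{\chi n})\big)}
\]
is bounded by $C$, has variation at most $C6^n$, and is within $Ce^{-\chi n}$ of $g_0/h$ in $L^1(m)$.

Extend $g_n$ by zero and average it over intervals of length $18^{-n}$. This gives a bounded function $v$ with $\Lip(v)\le C18^n$ and $\|v-g_0/h\|_{L^1(m)}\le Ce^{-\chi n}$. Applying (F2) to the level sets of $|v-g_0/h|$, we get $\|v-g_0/h\|_{L^1(\mu)}\le Ce^{-\chi n/2}$. Choose $n$ with $36^{-n}$ comparable to $\delta$. Then $K(g_0/h,\delta)\le Ce^{-\chi n/2}\le C\delta^{\chi/8}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
A union of $N$ intervals satisfies (A2) with $\gamma=\frac12$ and $D=CN$. When $c_0$ is small, $\omega$ is small, and replacing $N$ by $D$ changes $L$, $\omega$ and $\log(1/\omega)$ by bounded factors. So it suffices to treat holes satisfying (A2).

Apply Lemma~\ref{regular holes} with $\alpha=\min(\chi/8,\gamma/4)$, and then Theorem~\ref{general}(c). Put $\psi=h\,d\mu_H/d\mu$. For $g=g_0/h$ we have $Z_n(g,\vf)=\int\vf\,\mathcal L_H^ng_0\,dm$ and $\mu(g)=1$, while $|g|_\ve\le C\|g_0\|_{BV}$ by Lemma~\ref{lebesgue}. Since $e^{-\ve}=\omega^{\alpha/L}$, this gives the estimates in (a) and the $L^1$ estimate in (b). If $c_0$ is small, then $c>0$ for the constant density. By comparison, $c>0$ whenever $\inf g_0>0$.

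Finally, let $1<q<q'<2$. Choose $r>1$ with $r(q'-1)<1$, and let $r'$ be the conjugate exponent. H\"older's inequality with respect to $\mu$ gives
\[
\int\psi^{q'}dm\le\Big\|\frac{d\mu_H}{d\mu}\Big\|_{L^{q'r'}(\mu)}^{q'}\Big(\int h^{1+r(q'-1)}dm\Big)^{1/r}.
\]
By (F2) and Theorem~\ref{general}(c), this is uniformly bounded once $\omega$ is small. Interpolation with the $L^1$ estimate gives convergence in $L^q(m)$.
\end{proof}

\section{Sharpness of the Assumptions}\label{sharp}

\subsection{The Size of the Hole: Proof of Theorem~\ref{optimal}}

The hole is defined by the random minimum rule used in string sampling \cite{SWA}; for full shifts, sets of the same size meeting every orbit go back to Mykkeltveit \cite{My}. We first estimate short returns, following an argument of Collet \cite{Co}.

Let $w$ be a large integer, $r=w^{-8}$ and $\delta=4^{-2w}r$. Cover $I$ by $O(1/r)$ consecutive intervals of length $r$. For each of them choose a $1/r$-Lipschitz function $\vf_i$ with values in $[0,1]$, equal to $1$ on its $r$-neighborhood and to $0$ outside its $2r$-neighborhood. Then $\sum\mu(\vf_i)\le C$ and $\mu(\vf_i)\le Cr^{1/2}$. By (F2), there is $\theta<1$ such that for $n\ge w$,
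\[
\mu\{|f^nx-x|\le r\}\le\sum_i\int\vf_i\cdot\vf_i\circ f^n\,d\mu\le Cr^{1/2}+Cr^{-3}\theta^n\le Cw^{-4}.
\]
Suppose that $|f^kx-x|\le\delta$ with $1\le k\le w$, and let $n\in[w,2w]$ be a multiple of $k$. Then $|f^nx-x|\le\sum_{i<n/k}4^{ik}\delta\le r$. Thus $\mu\{|f^kx-x|\le\delta\}\le Cw^{-4}$ for each such $k$.

Partition $I$ into at most $e^{Cw}$ intervals of length at most $\delta$, which we call cells. By the last estimate and the invariance of $\mu$, the points $x,fx,\dots,f^wx$ lie in distinct cells for all $x$ outside a set of measure $Cw^{-2}$. Order the cells uniformly at random. Let $H'$ be the set of $x$ such that the lowest of the cells visited by $x,\dots,f^wx$ contains $x$ or $f^wx$. A point which visits $w+1$ distinct cells belongs to $H'$ with probability $2/(w+1)$. So for some ordering, $\mu(H')\le3/w$.

Given any $x\in I$, choose $j\in[0,2w]$ for which the cell of $f^jx$ is lowest. If $j\le w$, then $f^jx\in H'$. Otherwise $f^{j-w}x\in H'$. Every orbit therefore meets $H'$ by time $w$.

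The endpoints of the cells have at most $e^{Cw}$ preimages under $f^0,\dots,f^w$, so $H'$ is a union of at most $e^{C'w}$ intervals and points. Enlarge each slightly to obtain a set $H$, open in $I$, with $\mu(H)\le4/w$. Taking $w=\lfloor(\log N)/C'\rfloor$ gives the required hole. A conditionally invariant measure would give the empty set $X^{w+1}$ the mass $\lambda^{w+1}>0$, so none exists. \hfill$\Box$

\subsection{The Condition on the Map: Proof of Theorem~\ref{converse}}

Assume (i), and let $H$ be as in (ii). Intersect $H$ with a short closed interval so that its measure becomes small but remains positive. This can only increase $m(X^n)$, and the constant $D$ in \eqref{countable} stays bounded. Theorem~\ref{main} now gives (ii). Clearly (ii) implies (iii).

For the reverse implications we use a simple observation. Suppose that a periodic orbit with Lyapunov exponent $\zeta$ is at a positive distance from $H$. Exactness implies $\zeta\ge0$. For each $\zeta'>\zeta$, the set $X^n$ contains a neighborhood of the orbit of radius $\mathrm{const}\cdot e^{-\zeta'n}$. Hence
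\begin{equation}\label{periodic}
\liminf_{n\to\infty}\tfrac1n\log m(X^n)\ge-\zeta.
\end{equation}

Suppose that (i) fails. By (F1) there is a sequence of periodic orbits whose exponents tend to $0$. List their points as $x_1,x_2,\dots$, and remove from $I$ the open interval of length $4^{-i}|I|$ centered at $x_i$, for each $i$. The remaining set $H$ is as in (ii). By \eqref{periodic}, escape through $H$ is not exponential. Thus (ii) implies (i).

Finally, assume (iii), and let $Y'\subset I$ be an open interval disjoint from the critical orbit. Let $x_*$ be the fixed point in $(0,1)$, which is repelling. The finite sets $f^{-k}(x_*)$ are forward invariant and become dense as $k\to\infty$. So for some $k$, a component $Y$ of $I\setminus f^{-k}(x_*)$ has its closure in $Y'$. Let $G=f^R$ be the first return map to $Y$. The orbit of $\partial Y$ avoids $Y$ and the critical orbit avoids $Y'$. Therefore every branch of every $G^j$ is onto $Y$ and extends to a diffeomorphism onto $Y'$. By the Koebe principle \cite[Section IV.1]{MS}, these branches have uniformly bounded distortion. Their domains shrink uniformly as $j\to\infty$ by exactness, so $|(G^{j_0})'|\ge2$ for some $j_0$.

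Apply (iii) to the hole $Y$, which gives $m(X^n)\le Ce^{-2\zeta_0n}$ for some $\zeta_0>0$. A branch domain $Y_i$ of $G$ with return time $R$ satisfies $f(Y_i)\subset X^{R-1}$. Hence $|Y_i|\le C|f(Y_i)|^{1/2}\le Ce^{-\zeta_0R}$, and $|G'|\ge C^{-1}e^{\zeta_0R}$ on $Y_i$.

A periodic orbit of period $n$ with $j\ge1$ points in $Y$ therefore has a multiplier of modulus at least
\[
\max\big(2^{j/j_0},\,C^{-j}e^{\zeta_0n}\big)\ge e^{\zeta_1n},
\]
where $\zeta_1>0$ is independent of the orbit. Any other periodic orbit either is $\{x_*\}$ or avoids $\overline Y$. In the latter case its exponent is at least $2\zeta_0$, by \eqref{periodic}. So $f$ is Collet--Eckmann by (F1). \hfill$\Box$

\end{document}
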